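# Saturation time and data collapse of the etching model in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the etching model in up to six dimensions indicate that its roughness obeys Family–Vicsek scaling. We treat this scaling rigorously, in every dimension. Let $R$ be the steady-state peak-to-valley height and $D$ the diffusion constant of the mean height. We prove that the surface forgets its initial condition in a time at most $CR^2/D$. The constant $C$ is the same for all sizes, all dimensions and all connected substrates, fractals included. On the torus we also prove an inequality in the opposite direction. It follows that, if the growing surface is self-affine, the saturation time, the memory time and $w_s^2/D$ agree up to constant factors, and the rescaled roughness curves collapse along subsequences of sizes. A further inequality gives $\alpha+z\ge 2$ whenever the nonlinear coefficient stays bounded.

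## 1. Introduction

Kinetic roughening is described by a few exponents that are shared by microscopically different models. The reference model is the KPZ equation [1],
$$\partial_t h=\nu\nabla^2h+\tfrac{\lambda}{2}(\nabla h)^2+\eta . \tag{1}$$
The exponents are read from the Family–Vicsek (FV) relation [2] for the roughness on a substrate of length $L$,
$$w(L,t)=w_s\,f(t/t_\times),\qquad w_s\propto L^\alpha,\qquad t_\times\propto L^z . \tag{2}$$

The etching model [3] is a cellular automaton believed to lie in the KPZ class. Rodrigues, Mello and Oliveira [4] simulated it for $d\le6$. They collapsed the roughness curves according to (2), measured the exponents, and found $\alpha+z\approx2$. Their values for $d=5,6$ lie well below those of other models [5, 6]. All such measurements rest on (2), which is an ansatz.

Rigorous results are scarce. For the closely related ballistic deposition on the infinite lattice, Penrose [7] proved linear growth and a duality, and Sudijono [8] recently proved a linear variance bound. On a fixed finite substrate, loss of memory and Gaussian fluctuations follow from the theory of max-plus matrices [9, 10], which does not give the dependence on size. That dependence is known for solvable one-dimensional systems, such as the totally asymmetric exclusion process [11, 12] and the periodic KPZ equation [13]. Scaling theory predicts that saturation occurs when the diffusive spread of the mean height reaches $w_s$ [13, 14]. We know of no published proof of this for a lattice model of the KPZ class with $d\ge2$.

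In this work we prove three inequalities that hold in every dimension with no scaling assumption. Theorem 1 bounds the memory time from above. Theorem 2 bounds the roughness at early times. Theorem 4 relates the memory time to the response to a tilt. From the first two we derive the FV collapse, along subsequences, for self-affine surfaces (Theorem 3). Self-affinity is a hypothesis of Theorem 3, and we do not prove it.

## 2. The etching model in $d$ dimensions

The substrate is a finite connected graph with $N\ge2$ sites. The case simulated in [4] is the torus $(\mathbb Z/L\mathbb Z)^d$, where we take $L\ge3$. Each site carries an independent Poisson clock of rate one. When the clock at $x$ rings,
$$h(x)\to h(x)+1,\qquad h(y)\to\max\{h(y),h(x)\}\quad\text{for all neighbours } y\sim x, \tag{3}$$
with the old heights on the right. This generates the same sequence of surfaces as the automaton of [4], with $N$ updates per unit time on average. The rule preserves order, and it commutes with vertical shifts and with pointwise maxima.

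Write $h^0_t$ for the surface started from zero, $\bar h$ for a spatial mean, $\operatorname{osc}h=\max h-\min h$, and $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. The roughness is given by $w(t)^2=\mathbb E\,N^{-1}\sum_x(h^0_t(x)-\bar h^0_t)^2$. We set
$$w_s=\lim_{t\to\infty}w(t),\qquad R=\lim_{t\to\infty}\|\operatorname{osc}h^0_t\|_2,\qquad D=\lim_{t\to\infty}t^{-1}\operatorname{Var}\bar h^0_t . \tag{4}$$
These limits are shown to exist below. Unless stated otherwise, $C$ and $c$ are positive absolute constants.

**Chains.** Let $g$ take values in $\mathbb Z\cup\{-\infty\}$, not identically $-\infty$, and put
$$(Jg)(x)=\max\Big\{g(x)+1,\ \max_{y\sim x}g(y)\Big\}.$$
We call the surfaces $Jg$ *admissible*. The flat surface is $J(-1)$. A ring at $x$ turns $Jg$ into $Jg'$, where $g'$ is $g$ with $g(x)$ replaced by $(Jg)(x)$. So the model never leaves the admissible surfaces, and we consider no others. The step $g\to g'$ is ballistic deposition, and $Jg$ is its next-arrival height [7, 8]. The representation (5) and the duality (6) below are due to Penrose [7].

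A *chain* from $x$ to $y$ in the time interval $(0,t]$ is a sequence
$$(x,0),\ (x_1,t_1),\ \dots,\ (x_k,t_k),\ (y,t),\qquad k\ge0 .$$
Here the $(x_i,t_i)$ are rings in increasing order of time, and consecutive sites are equal or adjacent. The *weight* of the chain is the number of consecutive pairs with equal sites. Let $S_t(x,y)$ be the largest weight, or $-\infty$ if there is no chain. If $h_0=Jg$, then
$$h_t(y)=\max_x\,[\,g(x)+S_t(x,y)\,]. \tag{5}$$
With no rings this is the definition of $J$, and each further ring changes $S_t(x,\cdot)$ exactly by the rule (3).

In particular $h^0_t(y)=\max_xS_t(x,y)-1$. Put
$$H_t(x)=\max_yS_t(x,y)-1,\qquad M_t=\max h^0_t=\max H_t .$$
Then $H_t(x)$ is the maximum of the surface grown from the *seed* at $x$, for which $g(x)=-1$ and $g=-\infty$ elsewhere. Reversing time preserves the law of the rings and transposes $S_t$, so
$$H_t\ \text{and}\ h^0_t\ \text{have the same law as random functions.} \tag{6}$$
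Since $\max Jg=\max g+1$, equation (5) also gives
$$H_t(x)\le\max h_t-\max h_0\le M_t, \tag{7}$$
where $x$ is a site at which $g$ is largest.

**The memory time.** A time interval *synchronises* if its rings map all admissible surfaces to finite surfaces that differ only by constants. By (5), $(0,t]$ synchronises if $S_t(x,y)$ is finite and is a function of $x$ plus a function of $y$. Let $T$ be the first $t$ at which $(0,t]$ synchronises. The *memory time* is its median,
$$\tau=\inf\{t:\mathbb P(T\le t)\ge1/2\}.$$
An interval that contains a synchronising interval also synchronises. Hence
$$\mathbb P(T>jt)\le\mathbb P(T>t)^j,\qquad \mathbb P(T>t)\le2^{-\lfloor t/\tau\rfloor}. \tag{8}$$

We have $\tau>0$, since at least one ring is needed. To see that $\tau<\infty$, take a list of $m$ rings that contains, in order, the sites of a path between each ordered pair of sites. After this list every surface has oscillation at most $m$. Next ring a fixed site $x$ exactly $2m+2$ times. Its neighbours are then at height $h(x)-1$, and all remaining sites are below $h(x)-m$. Now repeat the list. Every site reaches at least $h(x)$, while the contributions of the remaining sites stay below that height. The final surface is therefore determined by $h(x)$.

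Running the dynamics from the remote past now gives a unique steady state, up to vertical shifts. Its oscillation is at most the number of rings in a synchronising past interval, so it has finite moments.

Let $h_t$ start in the steady state and use the same clocks as $h^0_t$. By order preservation, $\operatorname{osc}(h_t-h^0_t)\le\operatorname{osc}h_0$, and the left side vanishes for $t\ge T$. Also $h_0$ is independent of $T$. So every seminorm $\sigma\le\operatorname{osc}$ satisfies
$$\big|\,\|\sigma(h^0_t)\|_2-\|\sigma(h_0)\|_2\,\big|\le R\,2^{-\lfloor t/\tau\rfloor/2},\qquad R=\|\operatorname{osc}h_0\|_2 . \tag{9}$$
Thus $w_s$ and $R$ exist, $w_s\le R$, and
$$\|\operatorname{osc}h^0_t\|_2=\|\operatorname{osc}H_t\|_2\le2R\quad\text{for all }t. \tag{10}$$
Every ring spoils a flat surface, and rings occur at a constant rate. So the steady state is flat with probability at most $1/2$, and $R^2\ge1/2$.

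**Lemma 1.** *There are a function $G$ on admissible surfaces and a speed $v\ge1$ such that*
$$X_t=G(h_t)-G(h_0)-vt$$
*is a martingale for every initial surface, and*
$$|X_t-(\max h_t-\max h_0-vt)|\le R. \tag{11}$$
*In the steady state $\mathbb EX_t^2=Dt$. Moreover $D\ge v^2/N$.*

*Proof.* Let $\Phi(h)$ be the constant value of $h_t-h^0_t$ for $t\ge T$, when $h_0=h$. Put $G(h)=\mathbb E\Phi(h)$. By (7),
$$0\le\max h-(\max h_t-M_t)\le\operatorname{osc}H_t .$$
Letting $t\to\infty$ and using (6) and Fatou's lemma, we obtain $\max h-R\le G(h)\le\max h$. This gives (11).

Let $\Phi_s$ be defined like $\Phi$, from the clocks after time $s$. Then $\Phi(h)=\Phi_s(h_s)-\Phi_s(h^0_s)$. Taking expectations,
$$\mathbb EG(h_s)=G(h)+\psi(s),\qquad \psi(s)=\mathbb EG(h^0_s).$$
By the Markov property $\psi$ is additive. It is nondecreasing because $G$ is monotone. Hence $\psi(s)=vs$, and $X$ is a martingale. Since $M_s$ is at least the number of rings at any one site, $v\ge1$.

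Let $\Delta_x\in[0,R+1]$ be the change of $G$ caused by a ring at $x$. The martingale property gives $\sum_x\Delta_x=v$; an identity of this type is used in [8], following Aldous. In the steady state,
$$\mathbb EX_t^2=t\,\mathbb E\sum_x\Delta_x^2\ge tv^2/N .$$
Finally, $\bar h^0_t-vt-X_t$ is bounded in $L^2$, by (11) and order preservation. So the coefficient of $t$ is $D$. ∎

We shall use two standard inequalities for Poisson processes.

- The van den Berg–Kesten (BK) inequality [15]: if $\mathcal A$ is an increasing event, the probability that the configuration contains two disjoint subconfigurations, both in $\mathcal A$, is at most $\mathbb P(\mathcal A)^2$.
- The Harris inequality [16]: decreasing events are positively correlated.

## 3. Finding the saturation time

**Theorem 1.** *On every connected substrate,*
$$\tau\le C\,R^2/D. \tag{12}$$
*Moreover, for all sites $x$ and all times $t$,*
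$$\|h^0_t(x)-vt\|_4\le CR\,(1+t/\tau). \tag{13}$$

Before synchronisation there are usually two disjoint chains of nearly maximal weight, and the BK inequality then prevents the height from fluctuating by much more than $R$. The BK inequality was used to force optimal paths to meet in [11], together with the exact estimates available in one dimension. The following lemma needs no such input.

**Lemma 2.** *Fix $t$, and let $F(m)=\mathbb P(M_t\ge m)$. For all real $m$ and all $K>0$,*
$$F(m+2K)\le F(m)^2+\mathbb P(T\le t)+8R^2/K^2. \tag{14}$$

*Proof.* Call a chain *heavy* if its weight is at least $m+1$. Suppose that

1. $M_t\ge m+2K$;
2. $\operatorname{osc}h^0_t\le K$ and $\operatorname{osc}H_t\le K$;
3. any two heavy chains, not necessarily distinct, share a ring.

We claim that then $T\le t$. Write $W=M_t+1$ for the largest weight of any chain, and fix $x$ and $y$. The best chain starting at $x$ and the best chain ending at $y$ both have weight at least $W-K$. They are heavy, so they share a ring.

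Exchange their parts after that ring. This preserves the total weight, and produces a chain from $x$ to $y$ together with a second chain of weight at most $W$. Therefore $S_t(x,y)\ge W-2K\ge m+1$.

So the optimal chains between all pairs of sites are heavy, and any two of them share a ring. The same exchange gives
$$S_t(x,y)+S_t(x',y')\le S_t(x,y')+S_t(x',y).$$
Interchanging $y$ and $y'$ shows that equality holds. Hence $S_t$ is a function of $x$ plus a function of $y$, which proves the claim.

Condition 2 fails with probability at most $8R^2/K^2$, by (10). The event $\{M_t\ge m\}$ is increasing, and the rings of any heavy chain suffice for it. So condition 3 fails with probability at most $F(m)^2$, by the BK inequality. ∎

*Proof of Theorem 1.* Put $K=100R$ and $t_0=\tau/1000$.

*Concentration at a fixed time.* Since $\mathbb P(T>999t_0)>1/2$, equation (8) gives $\mathbb P(T\le t_0)<0.0007$. For $t\le t_0$, Lemma 2 therefore gives
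$$F(m+2K)\le F(m)^2+0.002 .$$
Eight iterations of the map $p\mapsto p^2+0.002$ take $0.98$ below $0.02$. Let $m_t=\inf\{m:F(m)\le0.98\}$. Then $F(m_t)\ge0.98$ and $F(m_t+17K)\le0.02$. Together with (7) and (10), this shows that
$$\mathbb P\big(m_t-K\le\max h_t-\max h_0\le m_t+17K\big)\ge0.95 \tag{15}$$
for every admissible $h_0$ and every $t\le t_0$. The number $m_t$ does not depend on $h_0$.

*Exponential tails.* Run two surfaces $h$ and $h'$ with independent clocks, from any admissible initial conditions. Let
$$Z_t=(\max h_t-\max h_0)-(\max h'_t-\max h'_0).$$
By (15), $\mathbb P(|Z_t|>18K)\le0.1$ for all $t\le t_0$.

Let $\theta$ be the first time at which $|Z|>36K$. If $\theta\le t_0$, the strong Markov property gives $|Z_{t_0}-Z_\theta|\le18K$ with conditional probability at least $0.9$. In that case $|Z_{t_0}|>18K$. Hence $\mathbb P(\theta\le t_0)\le1/9$.

The jumps of $Z$ have size one. Restarting at $\theta$ repeatedly, we find
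$$\mathbb P\Big(\sup_{t\le t_0}|Z_t|>j(36K+1)\Big)\le9^{-j},\qquad j=1,2,\dots$$
As $R^2\ge1/2$, this gives $\|Z_t\|_4\le CR$. By (11), the two martingales satisfy
$$\|X_t-X'_t\|_4\le CR\qquad(t\le t_0). \tag{16}$$

*Conclusion.* Start $h$ and $h'$ independently in the steady state. Then
$$2Dt_0=\mathbb E(X_{t_0}-X'_{t_0})^2\le CR^2,$$
which is (12).

Now start both from the same fixed surface. Since $X'_t$ is independent of $X_t$ and has mean zero, (16) and Jensen's inequality give $\|X_t\|_4\le CR$ for $t\le t_0$. Splitting a longer interval into pieces gives $\|X_t\|_4\le CR(1+t/\tau)$. Applying this to the seed at $x$, and using (11) and (6), we obtain (13). ∎

Combining (9) and (12), the approach to saturation obeys
$$|w(t)-w_s|\le2R\,e^{-cDt/R^2}. \tag{17}$$

## 4. The data collapse

In this section the substrate is the torus. For an integer $b\ge1$ we measure the roughness at distance $L/b$ by
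$$\operatorname{osc}_bh=\max\{|h(x)-h(y)|:|x-y|_\infty\le L/b\},\qquad \varrho_b(t)=\|\operatorname{osc}_bh^0_t\|_2 .$$
The next theorem shows that, before a time of order $R^2/D$, the surface can be rough only through its short-distance oscillations.

**Theorem 2.** *Let $0<\varepsilon<1$, $k=\lceil2/\varepsilon\rceil$ and $\gamma=\varepsilon^{2kb^d}/k$. If $\varrho_b(t)\le\varepsilon^2R$ and $Dt\le\gamma R^2$, then*
$$w(t)\le\|h^0_t(0)-vt\|_2\le C\varepsilon^{1/3}R\,(1+t/\tau). \tag{18}$$

*Proof.* Put $Y=h^0_t(0)-vt$ and $n=b^d$. The first inequality holds by translation invariance, because the spatial mean minimises the mean square deviation.

*A depression is unlikely.* The torus is covered by $n$ translates of the cube $B=\{0,\dots,\lfloor L/b\rfloor\}^d$. Let
$$q=\mathbb P\Big(\max_Bh^0_t\le vt-\varepsilon R\Big).$$
By (5) this event is decreasing in the rings, and so are its translates. The Harris inequality gives $\mathbb P(M_t\le vt-\varepsilon R)\ge q^n$. This is the covering argument familiar from percolation.

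With probability at least $q^{nk}$, the same happens in each of $k$ consecutive intervals of length $t$. On that event (7) shows that the maximum of a steady-state surface grows by at most $kvt-2R$. By (11), $X_{kt}\le-R$. Chebyshev's inequality and Lemma 1 now give
$$q^{nk}\le kDt/R^2\le\varepsilon^{2nk},$$
so $q\le\varepsilon^2$.

Chebyshev's inequality also gives $\mathbb P(\operatorname{osc}_bh^0_t>\varepsilon R)\le\varepsilon^2$. If $Y\le-2\varepsilon R$ and $\operatorname{osc}_bh^0_t\le\varepsilon R$, then the event defining $q$ occurs. Hence
$$\mathbb P(Y\le-2\varepsilon R)\le2\varepsilon^2. \tag{19}$$

*The mean of $Y$ is not positive.* Apply (7) at time $s$ to the surface grown from a seed. By translation invariance,
$$\mathbb EH_{s+t}(0)\ge\mathbb EH_s(0)+\mathbb EH_t(0).$$
By (11), $\mathbb EH_t(0)/t\to v$. So $\mathbb EH_t(0)\le vt$, and (6) gives $\mathbb EY\le0$.

*Conclusion.* Let $A\ge R$ denote the right side of (13), and let $Y^-$ be the negative part of $Y$. By (19) and the Cauchy–Schwarz inequality,
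$$\mathbb EY^-\le2\varepsilon R+\sqrt2\,\varepsilon A\le4\varepsilon A .$$
Since $\mathbb EY\le0$, we have $\mathbb E|Y|\le8\varepsilon A$. Hölder's inequality gives $\|Y\|_2\le\|Y\|_1^{1/3}\|Y\|_4^{2/3}\le2\varepsilon^{1/3}A$. ∎

Fix $d$ and any set of lengths $L$. We say that the *steady state is self-affine* if there is a function $\omega$, independent of $L$, with $\omega(b)\to0$ as $b\to\infty$ and
$$\varrho_b(\infty)\le\omega(b)\,w_s\qquad\text{for all }b. \tag{20}$$
We say that the *growth is self-affine* if the same bound holds for $\varrho_b(t)$ at all times.

These are upper bounds on height differences, and they involve no time scale. By Kolmogorov's continuity criterion, both follow from the usual scaling of a rough phase,
$$\|h^0_t(x)-h^0_t(y)\|_p\le\text{const}\cdot w_s\,(|x-y|/L)^a,$$
if it holds uniformly in $t$ and $L$ for some $a>0$ and some $p>\max(2,d/a)$.

Define $t_\times$ as the first time at which $w(t)\ge w_s/2$. When (2) holds, this agrees up to a constant factor with the usual definition by intersecting asymptotes. Put
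$$t_*=w_s^2/D,\qquad f_L(u)=w(ut_*)/w_s .$$
Below, $\asymp$ means equality up to factors that depend only on $d$ and $\omega$.

**Theorem 3.**

*(a) If the steady state is self-affine, then $R\asymp w_s$ and $\tau\asymp w_s^2/D$.*

*(b) If the growth is self-affine, then*
$$t_\times\asymp\tau\asymp w_s^2/D. \tag{21}$$
*Moreover, every sequence of lengths has a subsequence along which $f_L$ converges uniformly on $[0,\infty)$. Each limit $f$ is continuous, has $f(0)=0$, and tends to $1$ exponentially fast.*

*Proof.* Constants here may depend on $d$ and $\omega$.

(a) Since $\operatorname{osc}_1=\operatorname{osc}$, equation (20) gives $w_s\le R\le\omega(1)w_s$. Theorem 1 then gives $\tau\le Ct_*$.

For the lower bound, take a small $\varepsilon$. Choose $b$ with $\omega(b)\le\varepsilon^2/2$, and let $j$ be the least integer with $2^{-j/2}\le\varepsilon^2/2$. At time $t=j\tau$, equation (9) gives
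$$\varrho_b(t)\le\varepsilon^2R,\qquad w(t)\ge\big(1/\omega(1)-\varepsilon^2\big)R .$$
Since $j=O(\log(1/\varepsilon))$, we can fix $\varepsilon$ so small that this lower bound exceeds $C\varepsilon^{1/3}(1+j)R$. Then (18) fails at time $t$. So the remaining hypothesis of Theorem 2 must fail, which means $Dj\tau>\gamma R^2$. Thus $\tau\ge ct_*$.

(b) Self-affine growth implies (20), so part (a) applies. By (17),
$$|f_L(u)-1|\le Ce^{-cu}. \tag{22}$$
Let
$$\zeta(u)=\sup_L\ \sup_{t\le ut_*}\|h^0_t(0)-vt\|_2/w_s .$$
Given $\varepsilon$, choose $b$ with $\omega(b)\le\varepsilon^2$. Theorem 2 and part (a) give $\zeta(u)\le C\varepsilon^{1/3}$ for $u\le\gamma$. Hence $\zeta(u)\to0$ as $u\to0$.

Now compare $h^0_{s+t}$ with the surface started flat at time $s$. Their difference has oscillation at most $\operatorname{osc}h^0_s$. Every site lies within distance $L/b$ of the corner of one of the $b^d$ cubes used above. Therefore
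$$|w(s+t)-w(t)|\le\|\operatorname{osc}h^0_s\|_2\le2\varrho_b(s)+2b^{d/2}\|h^0_s(0)-vs\|_2 .$$
In rescaled form, for every $b$,
$$|f_L(u+u')-f_L(u)|\le2\omega(b)+2b^{d/2}\zeta(u').$$
Choosing first $b$ large and then $u'$ small shows that the $f_L$ are uniformly equicontinuous.

As $f_L(0)=0$, equicontinuity gives $t_\times\ge ct_*$, and (22) gives $t_\times\le Ct_*$. The convergence follows from the Arzelà–Ascoli theorem and (22). ∎

By (21), the same subsequential collapse holds with $t/t_\times$ on the horizontal axis, as in [4].

## 5. The dynamic exponents

Suppose that the growth is self-affine and that $w_s\asymp L^\alpha$. By (21), if any one of $t_\times$, $\tau$ and $w_s^2/D$ scales as $L^z$, then all three do. The exponent fitted from roughness curves therefore also governs the complete loss of memory, and
$$D\asymp L^{2\alpha-z},\qquad z\le d+2\alpha. \tag{23}$$
The inequality comes from $D\ge v^2/N$. It is the finite-size counterpart of the bound of Wehr and Aizenman [17] for directed polymers.

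Relation (23) allows $z$ to be found from steady-state data alone, without fitting the early-time regime, whose transient is the main difficulty reported in [4]. Table 1 lists the decay of $D$ that the published exponents imply. The entry for $d=1$ is consistent with the law $D\asymp L^{-1/2}$ proved for the periodic KPZ equation [13].

**Table 1.** Exponents reported in [4], and the exponent in $D\propto L^{-(z-2\alpha)}$ that they imply. The last row is a prediction, not a measurement.

| $d$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\alpha$ | 0.497 | 0.369 | 0.280 | 0.205 | 0.154 | 0.117 |
| $z$ | 1.50 | 1.61 | 1.75 | 1.81 | 1.88 | 1.90 |
| $z-2\alpha$ | 0.51 | 0.87 | 1.19 | 1.40 | 1.57 | 1.67 |

Without any hypothesis, the memory time on the torus is polynomial:
$$\tau\le CR^2L^d\le C_dL^{d+2}. \tag{24}$$
The first inequality follows from Theorem 1 and Lemma 1. For the second we check that $R\le C_dL$.

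Let $s\ge C_dL$. Any two sites are joined by a path of at most $dL/2$ steps. So all entries of $S_s$ are finite, except with probability at most $N^2\,\mathbb P(\text{Poisson}(s)<dL/2)\le e^{-cs}$. The expected number of chains with $k$ rings is at most $N(2d+1)^{k+1}s^k/k!$. So $\max S_s\le C_ds$, except with probability $e^{-s}$. When both events occur, (5) shows that every surface has oscillation at most $C_ds$ at time $s$. The steady-state oscillation thus has an exponential tail beyond $C_dL$.

## 6. Universality

Lemmas 1 and 2 and Theorem 1 use no geometric property of the substrate. Hence, when $(w-w_s)/R$ is plotted against $Dt/R^2$, the curves for all lengths and all dimensions lie inside the single envelope (17). By Theorem 3(a), the time scale $R^2/D$ is sharp up to a constant factor on tori with a self-affine steady state.

The envelope also applies to fractal substrates, where simulations report violations of $\alpha+z=2$ [18]. If such a substrate has $N=O(L^{d_f})$ sites and $R=O(L^\alpha)$, then $\tau=O(L^{d_f+2\alpha})$.

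A common envelope is weaker than the common curve proposed in [4]. We do not show that the limiting curves of different dimensions coincide.

## 7. Galilean invariance

The coefficient $\lambda$ in (1) can be measured by tilting the substrate. Repeat the clocks of the torus periodically over $\mathbb Z^d$, and start from the plane $h_0(x)=-\delta x_1$ with $\delta>0$. This plane has the form $Jg$ with real $g$, so (5) applies.

The function $h_t(x)+\delta x_1$ is periodic. Up to a constant, its maximum is the largest value of (weight $+\,\delta\xi$) over all chains, where $\xi$ is the net displacement of the chain along the first axis. Let $v(\delta)$ be the asymptotic growth rate of the expected maximum, which exists by subadditivity.

**Theorem 4.** *For every $d$, every $L\ge10$ and every $\delta\ge128R/L$,*
$$v(\delta)-v\ge\frac{\delta L}{64\,\tau}. \tag{25}$$

*Proof.* An *open chain* is a chain with its final point $(y,t)$ deleted. The deletion lowers the weight by at most one and changes $\xi$ by at most one. The largest weight of an open chain from $x$ is $H_t(x)$. Open chains in consecutive time intervals can be joined at the last site of the earlier one, and their weights and displacements then add.

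Let $Q^\pm$ be the maximum of (weight $\pm\,\delta\xi$) over open chains from $0$ in $(0,\tau]$. Joining optimal open chains and using reflection symmetry, we obtain
$$v(\delta)\tau\ge\mathbb EQ^+=\tfrac12\mathbb E(Q^++Q^-).$$
We always have $Q^++Q^-\ge2H_\tau(0)$, and (11) gives $\mathbb EH_\tau(0)\ge v\tau-R$.

By (10), the event $\{T\le\tau,\ \operatorname{osc}h^0_\tau\le8R\}$ has probability at least $7/16$. On this event $S_\tau(0,\cdot)$ is a vertical shift of $h^0_\tau$. Take the optimal chains from $0$ to $0$ and from $0$ to $\lfloor L/2\rfloor e_1$, and open them. Both have weight at least $H_\tau(0)-8R$. Their displacements differ by at least $\lfloor L/2\rfloor-2\ge L/4$. So on this event
$$Q^++Q^-\ge2H_\tau(0)-16R+\delta L/4\ge2H_\tau(0)+\delta L/8 .$$
Hence $v(\delta)\tau\ge v\tau-R+7\delta L/256\ge v\tau+5\delta L/256$. ∎

Define the effective nonlinear coefficient by $\lambda_L=2[v(\delta)-v]/\delta^2$ at the tilt $\delta=128R/L$. Then (25) becomes
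$$\lambda_L\,R\,\tau\ge2^{-12}L^2. \tag{26}$$
If $\lambda_L$ stays bounded, as it would for the KPZ equation, and the growth is self-affine, then Theorem 3 gives $w_st_\times\ge cL^2$. In terms of exponents,
$$\alpha+z\ge2 .$$
This is one half of the Galilean relation. It corresponds to the inequality of Newman and Piza [19] for first-passage percolation, where the full relation was later obtained under assumptions on the exponents [20].

## 8. Conclusion

We have shown that the etching model forgets its initial condition in a time at most $CR^2/D$, with one constant for all connected substrates. On tori of any dimension, self-affine growth makes this the saturation time as well, up to constant factors. Under that hypothesis, the data collapse observed in [4] holds along subsequences of sizes, and the dynamic exponent, if it exists, is fixed by steady-state quantities.

Several statements of [4] remain unproved here. We have not established self-affinity, and so we do not decide whether there is an upper critical dimension. We have not determined the exponents or shown that the limiting curve is unique. Galilean invariance still requires a bound on $\lambda_L$ and the reverse of inequality (26).
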